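\documentclass{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Cob}{\mathbf{2Cob}^{\mathrm{ext}}}
\newcommand{\Th}{\mathbf{Th}(\textbf{K-Frob})}
\newcommand{\KFrob}{\textbf{K-Frob}}
\newcommand{\SM}{\textbf{Symm-Mon}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bO}{\mathbb{O}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\eps}{\varepsilon}
\newcommand{\amp}[1]{\langle #1\rangle}

\title{Open-closed TQFTs and Frobenius algebras:\\ A short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
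\maketitle

\begin{abstract}
We give a short proof of the theorem of Lauda and Pfeiffer that the category of $2$-dimensional open-closed cobordisms is the free symmetric monoidal category on a knowledgeable Frobenius algebra, so that open-closed Topological Quantum Field Theories (TQFTs) are classified by these algebras. We define the TQFT of an algebra by one formula in the topological invariants of a cobordism. Its functoriality comes down to two identities, one for joining boundary circles and one for splitting them. No two decompositions of a surface are ever compared. The proof is valid in every symmetric monoidal target category and for every set of D-brane labels.
\end{abstract}

\section{Introduction}

The worldsheets of open and closed strings, regarded only as smooth oriented surfaces, are the morphisms of a symmetric monoidal category $\Cob$. Its objects are disjoint unions of intervals and circles. The boundary of a morphism has a \emph{black} part, along which one composes, and a \emph{coloured} part, traced out by the endpoints of the open strings. A symmetric monoidal functor from $\Cob$ to a symmetric monoidal category $\cC$ is called an \emph{open-closed TQFT}.

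If there are no open strings, such functors correspond to commutative Frobenius algebras $C$~\cite{Abrams,Kock}. Open strings contribute a symmetric Frobenius algebra $A$ and maps $\iota\colon C\to A$ and $\iota^*\colon A\to C$. These obey the sewing conditions of Cardy and Lewellen~\cite{CL,Lew}, Lazaroiu~\cite{Laz}, and Moore and Segal~\cite{MS}. Lauda and Pfeiffer~\cite{LP} named this structure a \emph{knowledgeable Frobenius algebra} and proved that it classifies open-closed TQFTs in every $\cC$. The difficult part is that the conditions are sufficient: every such algebra comes from a TQFT.

The usual way of showing this is to cut a surface into elementary pieces, compose the corresponding maps, and prove that the result does not depend on the cutting. Alexeevski and Natanzon~\cite{AN}, who work with complex vector spaces and include non-orientable surfaces, prove that any two complete cut systems are connected by elementary shifts. Moore and Segal~\cite[Appendix~A]{MS} study how a decomposition changes with the Morse function. Lauda and Pfeiffer use Morse theory on manifolds with corners and then rewrite an arbitrary decomposition into a normal form in eleven stages. An operadic version is due to Kaufmann and Penner~\cite{KP}. Doubek and Markl~\cite{DM} prove it combinatorially, by computing the modular completion of the genus zero part and then its quotient by the Cardy condition.

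In the present article, the question of independence does not arise. To a connected surface of genus $g$ we assign the amplitude
\begin{equation}\label{eq:intro}
  \eps_C\Bigl(h^g\cdot\prod_{\text{black circles }c}c\;\cdot
  \prod_{\text{other boundary circles}}\iota^*(x_1\cdots x_k)\Bigr),
\end{equation}
where $h=\mu_C\Delta_C\eta_C$ and $x_1,\dots,x_k$ are the black intervals on a boundary circle in their cyclic order. This expression depends only on the topology of the surface. Gluing two intervals either joins two boundary circles or splits one, and each case corresponds to one short identity for $\iota^*$. The amplitudes therefore define a functor. The same formula, evaluated in $\Cob$ itself, writes every cobordism in terms of the generators, and so the functor is unique. The only non-elementary topological inputs are the classification of closed surfaces and the disc theorem. They serve to verify the relations in $\Cob$ and to show that the generators generate. The theorem on closed TQFTs is not assumed.

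The ingredients are known. Formula~\eqref{eq:intro} is the normal form of~\cite{LP} read algebraically. Its closed case is standard, and correlator formulas of this kind occur in~\cite{AN}. The invariants are those of~\cite{BCR,LP}. The cases of sewing are listed by Zwiebach~\cite{Zw}, and their description by cyclic words is used in~\cite{DJM,DM}. The identities in Lemma~\ref{lem:key} are forms of the Cardy condition and of consequences of the relations noted in~\cite{LP}. Natanzon~\cite[Section~3]{Nat} defines a theory by a formula and checks it against cuts in the case of complexes built from discs. Our contribution is the observation that, once~\eqref{eq:intro} is taken as the definition, these ingredients already prove the whole theorem. We prove each of them below.

Section~\ref{sec:alg} contains the algebra. In Section~\ref{sec:cob}, we describe cobordisms by their invariants and construct the functor. In Section~\ref{sec:tqft}, we deduce the classification, and in Section~\ref{sec:labels} we add boundary labels. Section~\ref{sec:concl} is a brief summary.

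\section{Knowledgeable Frobenius algebras}\label{sec:alg}

\subsection{Definitions}

Let $\cC$ be a symmetric monoidal category with unit $\mathbf 1$ and symmetry $\tau$. We suppress associativity and unit constraints, as the coherence theorem allows~\cite{ML}. Monoidal functors have invertible coherence maps.

We write morphisms using variables. An expression in which each of the variables $x_1,\dots,x_n$, of types $X_1,\dots,X_n$, occurs exactly once denotes a morphism with source $X_1\otimes\dots\otimes X_n$: first permute the factors into the order in which the variables are written, and then apply the indicated maps. For example, with $xy:=\mu(x\otimes y)$ and $1:=\eta$, the equation $\eps(xy)=\eps(yx)$ means $\eps\mu=\eps\mu\tau$. Since $\otimes$ is a functor and $\tau$ is natural, an equation stays true when expressions are substituted for its variables, or when both sides are inserted into a larger expression. For the same reason, a factor with values in $\mathbf 1$ can be moved to any position, and we omit the sign $\otimes$ next to it. We never repeat or discard a variable, so all our computations are valid in $\cC$.

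\begin{defn}
A \emph{Frobenius algebra} in $\cC$ is an object with an associative unital multiplication $(\mu,\eta)$ and a coassociative counital comultiplication $(\Delta,\eps)$ such that
\begin{equation}\label{eq:frob}
  (\mu\otimes\id)(\id\otimes\Delta)=\Delta\mu=(\id\otimes\mu)(\Delta\otimes\id).
\end{equation}
It is \emph{symmetric} if $\eps(xy)=\eps(yx)$, and \emph{commutative} if $xy=yx$.
\end{defn}

\begin{defn}\label{def:kfa}
A \emph{knowledgeable Frobenius algebra} $\bA=(A,C,\iota,\iota^*)$ is given by a symmetric Frobenius algebra $A$, a commutative Frobenius algebra $C$, and morphisms $\iota\colon C\to A$ and $\iota^*\colon A\to C$ such that, for $c,d$ of type $C$ and $x$ of type $A$,
\begin{align}
  \iota(c)\iota(d)&=\iota(cd),\qquad \iota(1)=1, &&\text{(homomorphism)}\label{eq:hom}\\
  \iota(c)x&=x\iota(c), &&\text{(knowledge)}\label{eq:know}\\
  \eps_C(c\,\iota^*(x))&=\eps_A(\iota(c)x), &&\text{(duality)}\label{eq:dual}\\
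  \mu_A\tau\Delta_A&=\iota\iota^*. &&\text{(Cardy condition)}\label{eq:cardy}
\end{align}
A \emph{homomorphism} is a pair of morphisms $A\to A'$, $C\to C'$ that commutes with all ten structure maps. We obtain a category $\KFrob(\cC)$, which is symmetric monoidal under the factorwise tensor product.
\end{defn}

\subsection{Consequences of the axioms}

We write the \emph{copairing} $\Delta\eta$ of a Frobenius algebra as $e\otimes\bar e$, and further copies as $f\otimes\bar f$ or $e_i\otimes\bar e_i$. Such a pair of letters is thus not a pair of inputs. It indicates that the expression is precomposed with $\Delta\eta$ in these two places. For vector spaces, this is a sum over dual bases. Applying~\eqref{eq:frob} twice to $\Delta(x\cdot 1\cdot y)$ gives
\begin{equation}\label{eq:delta}
  \Delta(xy)=xe\otimes\bar ey.
\end{equation}
In particular $\Delta(x)=xe\otimes\bar e=e\otimes\bar ex$, and the counit laws become
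\begin{equation}\label{eq:snake}
  \eps(xe)\,\bar e=x=e\,\eps(\bar ex).
\end{equation}
The second equation recovers $x$ from $\eps(zx)$. Two expressions are therefore equal as soon as they agree after their first output has been paired in this way with a new variable $z$.

\begin{lem}\label{lem:key}
Let $\bA$ be a knowledgeable Frobenius algebra, with copairings $e\otimes\bar e$ for $A$ and $f\otimes\bar f$ for $C$. Then $\eps_C\iota^*=\eps_A$, and
\begin{align}
  \iota^*(xy)&=\iota^*(yx), &&\text{(rotation)}\label{eq:rot}\\
  \iota^*(xe)\otimes\iota^*(\bar ey)&=f\otimes\bar f\,\iota^*(xy), &&\text{(joining)}\label{eq:join}\\
  \iota^*(\bar exey)&=\iota^*(x)\,\iota^*(y). &&\text{(splitting)}\label{eq:split}
\end{align}
\end{lem}

\begin{proof}
The first claim is~\eqref{eq:dual} with $c=1$. By~\eqref{eq:dual} and~\eqref{eq:hom}, we have $\eps_C(d\,\iota^*(\iota(c)y))=\eps_A(\iota(dc)y)=\eps_C(dc\,\iota^*(y))$, and so
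\begin{equation}\label{eq:module}
  \iota^*(\iota(c)y)=c\,\iota^*(y).
\end{equation}
Rotation follows from duality, knowledge and the symmetry of $A$:
\[
  \eps_C(c\,\iota^*(xy))=\eps_A(\iota(c)xy)=\eps_A(x\iota(c)y)=\eps_A(\iota(c)yx)=\eps_C(c\,\iota^*(yx)).
\]
For joining, pair the first output with $c$ and use~\eqref{eq:dual}, \eqref{eq:snake}, \eqref{eq:module} and~\eqref{eq:snake} in turn:
\begin{align*}
  \eps_C(c\,\iota^*(xe))\,\iota^*(\bar ey)
  &=\eps_A(\iota(c)xe)\,\iota^*(\bar ey)=\iota^*(\iota(c)xy)\\
  &=c\,\iota^*(xy)=\eps_C(cf)\,\bar f\,\iota^*(xy).
\end{align*}
Finally, since $\Delta_A(x)=xe\otimes\bar e$, the Cardy condition reads $\bar exe=\iota(\iota^*(x))$. Splitting is therefore~\eqref{eq:module} with $c=\iota^*(x)$.
\end{proof}

\subsection{The category $\Th$}

The objects of $\Th$ are the bracketed words in $A$, $C$ and $\mathbf 1$. Its morphisms are formed by $\circ$ and $\otimes$ from ten formal structure maps, the identities, the symmetry, and the associativity and unit constraints and their inverses. They are taken modulo the axioms of a symmetric monoidal category and those of Definition~\ref{def:kfa}. By construction, $\Th$ contains a knowledgeable Frobenius algebra $\bT$, and every knowledgeable Frobenius algebra in any $\cC$ is the image of $\bT$ under a unique strict symmetric monoidal functor.

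We say that a knowledgeable Frobenius algebra $\bA$ \emph{generates} a symmetric monoidal category $\cD$ if the objects of $\cD$ are the words in $A$ and $C$ (bracketed as above, or unbracketed if $\cD$ is strict), and every morphism can be formed in the way just described. The following lemma is the usual formal argument, as in~\cite[Section~2.2]{LP}.

\begin{lem}\label{lem:ff}
Let $\SM(\cD,\cC)$ be the category of symmetric monoidal functors and monoidal natural transformations. If $\bA$ generates $\cD$, then the functor
\[
  \SM(\cD,\cC)\to\KFrob(\cC),\qquad F\mapsto F(\bA),
\]
is fully faithful.
\end{lem}

\begin{proof}
Any two morphisms $F(A)\to G(A)$ and $F(C)\to G(C)$ extend uniquely, by taking tensor products, to a family $\varphi_X\colon F(X)\to G(X)$ compatible with the coherence maps of $F$ and $G$. The morphisms of $\cD$ with respect to which $\varphi$ is natural are closed under $\circ$ and $\otimes$. They include the constraints and the symmetry, because $F$ and $G$ are symmetric monoidal. So $\varphi$ is natural if and only if it is natural for the ten structure maps, that is, if and only if $(\varphi_A,\varphi_C)$ is a homomorphism.
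\end{proof}

\section{The category of open-closed cobordisms}\label{sec:cob}

\subsection{Cobordisms and their invariants}

An object of $\Cob$ is a finite sequence of standard oriented intervals and circles. An \emph{open-closed cobordism} $M\colon X\to Y$ is a compact oriented smooth surface with corners whose boundary is the union of a black and a coloured $1$-manifold. These meet exactly in their endpoints, which are the corners. The black part is identified with $X^*\sqcup Y$, where $X^*$ is $X$ with the opposite orientation. The morphisms of $\Cob$ are cobordisms up to orientation preserving diffeomorphisms that respect these identifications. Gluing and disjoint union make $\Cob$ a strict symmetric monoidal category.

We call the components of the black boundary \emph{legs}. They are \emph{incoming} or \emph{outgoing} according as they belong to $X$ or to $Y$, and we name them by distinct letters. A \emph{boundary circle} is a component of the boundary of the topological surface underlying $M$. If it is entirely black, we record it by its letter $c$. Otherwise we traverse it against the boundary orientation, so that incoming intervals are run through forwards and outgoing ones backwards, and we record the cyclic word $(x_1\cdots x_k)$ of the legs we meet. The empty word corresponds to an entirely coloured circle, called a \emph{window}.

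\begin{defn}
The \emph{invariants} of $M$ consist of the unordered list of its components, each recorded by its genus and the unordered list of its boundary circles.
\end{defn}

We use two classical facts~\cite[Sections~9.3 and~8.3]{Hirsch}. First, two closed connected oriented surfaces of the same genus are related by an orientation preserving diffeomorphism. Second, two orientation preserving embeddings of a finite disjoint union of closed discs into such a surface differ by an orientation preserving diffeomorphism of the surface.

\begin{prop}\label{prop:class}
Cobordisms $M,N\colon X\to Y$ with the same invariants are equal in $\Cob$.
\end{prop}

\begin{proof}
We may assume that $M$ and $N$ are connected. At corresponding corners, choose oriented charts with values in a quadrant of $\mathbb C$ in which the given parametrizations of the black edges agree. Composing these charts with $z\mapsto z^2$ straightens the corners and leaves the smooth structure unchanged elsewhere. Since the invariants agree, the identification of the black boundaries extends over the coloured arcs and windows to an orientation preserving diffeomorphism $\varphi\colon\partial M\to\partial N$. We take $\varphi$ to be the identity in the charts near the corners. Choose collars of $\partial M$ and $\partial N$ that are the standard collar of the half-plane in the straightened charts near these points.

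Now cap off all boundary circles with discs, using the collars and attaching maps that correspond under $\varphi$. Apply the two facts to the resulting closed surfaces and to the discs enlarged by the collars. This gives an orientation preserving diffeomorphism $M\to N$ equal to $\varphi\times\id$ on the collars. It is the identity in the charts near each corner, and hence is also a diffeomorphism for the original structures with corners.
\end{proof}

\subsection{Gluing}

Composition can be carried out one pair of legs at a time. In the following lemma, $M$ need not be connected, and the words $u$ and $v$ may be empty.

\begin{lem}\label{lem:glue}
Gluing an outgoing leg $s$ of $M$ to an incoming leg $t$ of the same kind changes the invariants only as follows.
\begin{enumerate}
\item Suppose that $s$ and $t$ lie on different boundary circles. If these are black circles, both disappear. Otherwise they have the form $(us)$ and $(tv)$, and are replaced by $(uv)$. If $s$ and $t$ lie in different components, these merge and their genera add. If they lie in the same component, its genus increases by one.
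\item Suppose that $s$ and $t$ lie on the same boundary circle $(tusv)$. This circle is replaced by the two circles $(u)$ and $(v)$, and the genus is unchanged.
\end{enumerate}
\end{lem}

\begin{proof}
Two glued intervals are traversed in opposite directions. A path along the new boundary which arrives at the beginning of either of them therefore continues from the end of the other. This gives the words. A component of genus $g$ with $r$ boundary circles has Euler characteristic $\chi$ with $\chi+r=2-2g$. Gluing along a circle preserves the total $\chi$, and gluing along an interval lowers it by one. Hence the total $\chi+r$ drops by two in case~1 and is unchanged in case~2. This gives the genera.
\end{proof}

\subsection{Generators and relations}

Name the incoming legs $x_1,\dots,x_m$ and the outgoing legs $y_1,\dots,y_n$. Let $D_{m,n}$ be the disc with boundary circle $(x_1\cdots x_my_n\cdots y_1)$. Let $P_{m,n}$ be the connected surface of genus zero bounded by $m$ incoming and $n$ outgoing black circles. With $A$ the interval and $C$ the circle, we put
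\begin{align*}
  (\mu_A,\eta_A,\Delta_A,\eps_A)&:=(D_{2,1},D_{0,1},D_{1,2},D_{1,0}),\\
  (\mu_C,\eta_C,\Delta_C,\eps_C)&:=(P_{2,1},P_{0,1},P_{1,2},P_{1,0}).
\end{align*}
Let $\iota$ be the annulus bounded by an incoming black circle and $(y_1)$, and let $\iota^*$ be the annulus bounded by $(x_1)$ and an outgoing black circle.

\begin{prop}\label{prop:rel}
These ten cobordisms form a knowledgeable Frobenius algebra $\bO$ in $\Cob$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:class}, it is enough to compare the invariants of the two sides of each axiom, which we compute by Lemma~\ref{lem:glue}. Leave aside $\mu_A\tau\Delta_A$ for the moment. Every other side is connected and is assembled by gluings of different components, so it has genus zero. This proves the axioms for $C$. In the associativity, coassociativity, unit, counit and Frobenius axioms for $A$, all sides are $D_{3,1}$, $D_{1,3}$, $D_{1,1}$, $D_{1,1}$ and $D_{2,2}$, respectively. The algebra $A$ is symmetric because $(x_1x_2)=(x_2x_1)$. With $y$ the outgoing interval, both sides of the next four axioms have the following boundary circles:
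\[
\begin{array}{ll@{\qquad\qquad}ll}
  \iota(c)\iota(d)=\iota(cd): & c,\ d,\ (y); & \iota(1)=1: & (y);\\[2pt]
  \text{knowledge}: & c,\ (xy); & \text{duality}: & c,\ (x).
\end{array}
\]
Finally, $\mu_A\tau\Delta_A$ is obtained from the discs $(xs_2s_1)$ and $(t_2t_1y)$ by gluing $s_i$ to $t_i$. The first gluing gives the disc $(t_2xs_2y)$. The second gives the annulus with boundary circles $(x)$ and $(y)$, which is $\iota\iota^*$.
\end{proof}

\subsection{The normal form}

Let $\bA$ be a knowledgeable Frobenius algebra in a strict symmetric monoidal category $\cC$, and put $h:=f\bar f=\mu_C\Delta_C\eta_C$. Let $M$ be a cobordism with incoming legs $\mathbf x=(x_1,\dots,x_m)$ and outgoing legs $\mathbf y=(y_1,\dots,y_n)$. We regard all these letters as variables, of type $A$ for intervals and of type $C$ for circles.

\begin{defn}
The \emph{weight} $\wt(\beta)$ of a boundary circle $\beta$ is $c$ if $\beta$ is the black circle $c$, and is $\iota^*(z_1\cdots z_k)$ if $\beta=(z_1\cdots z_k)$. Empty products are $1$. The \emph{amplitude} of $M$ is the $\mathbf 1$-valued expression
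\begin{equation}\label{eq:amp}
  \amp{M}(\mathbf x;\mathbf y):=\prod_{K}\eps_C\Bigl(h^{g(K)}\prod_{\beta\subseteq\partial K}\wt(\beta)\Bigr),
\end{equation}
where $K$ runs through the components of $M$ and $g(K)$ is the genus. With one copairing for each outgoing leg, we define the morphism $Z_\bA(M)$ of $\cC$ by
\begin{equation}\label{eq:Z}
  Z_\bA(M)(\mathbf x):=\amp{M}(\mathbf x;e_1,\dots,e_n)\;\bar e_1\otimes\dots\otimes\bar e_n.
\end{equation}
\end{defn}

By~\eqref{eq:rot}, a weight does not depend on where we start reading the cyclic word. The order of the inner product in~\eqref{eq:amp} is irrelevant because $C$ is commutative, and that of the outer product because its factors have values in $\mathbf 1$. So $Z_\bA(M)$ is well defined and depends only on the invariants of $M$.

\begin{prop}\label{prop:nf}
For every cobordism $M$, we have $Z_\bO(M)=M$. In particular, $\bO$ generates $\Cob$.
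\end{prop}

\begin{proof}
We apply Lemma~\ref{lem:glue}(1). For $\bA=\bO$, the morphism $h$ is a surface of genus one bounded by an outgoing black circle, and $\iota^*(z_1\cdots z_k)$ is an annulus bounded by $(z_1\cdots z_k)$ and an outgoing black circle. Multiplying the factors in~\eqref{eq:amp} and applying $\eps_C$ only glues different components along black circles. Hence $\amp M$ is a cobordism with the invariants of $M$, all of whose legs are incoming. In~\eqref{eq:Z}, a copairing $D_{0,2}$ or $P_{0,2}$ is attached to each $y_i$. This makes the leg outgoing and leaves the invariants unchanged. Now apply Proposition~\ref{prop:class}.
\end{proof}

\subsection{Sufficiency of the relations}

\begin{lem}\label{lem:sew}
Let $M'$ be obtained from $M$ by gluing $s$ to $t$. Then $\amp{M'}$ is obtained from $\amp M$ by substituting the copairing $e\otimes\bar e$ for $s\otimes t$.
\end{lem}

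\begin{proof}
In case~2 of Lemma~\ref{lem:glue}, the weight of $(tusv)$ becomes $\iota^*(\bar euev)=\iota^*(u)\iota^*(v)$ by~\eqref{eq:split}. This is the product of the two new weights.

In case~1, the tensor product of the two weights concerned becomes $f\otimes\bar fw$. For black circles this holds with $w=1$. For intervals it holds by~\eqref{eq:join}, with $w=\iota^*(uv)$ the new weight. If $s$ and $t$ lie in the same component, the two weights are multiplied in~\eqref{eq:amp}. They give $f\bar fw=hw$, which accounts for the new handle. If they lie in different components, let $p$ and $q$ be the products of the remaining factors of these components, including the powers of $h$. Then
\[
  \eps_C(pf)\,\eps_C(\bar fwq)=\eps_C(pwq)
\]
by~\eqref{eq:snake}, and this is the factor of the merged component.
\end{proof}

\begin{thm}\label{thm:functor}
Sending the interval to $A$, the circle to $C$ and $M$ to $Z_\bA(M)$ defines a strict symmetric monoidal functor $Z_\bA\colon\Cob\to\cC$ with $Z_\bA(\bO)=\bA$.
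\end{thm}

\begin{proof}
Write $Z=Z_\bA$, and use bold letters for lists of variables or of copairings. Amplitudes multiply under disjoint union, so $Z$ preserves tensor products. A composite $N\circ M$ arises from $M\sqcup N$ by gluing pairs of legs. By Lemma~\ref{lem:sew}, we get $\amp{N\circ M}(\mathbf x;\mathbf z)=\amp M(\mathbf x;\mathbf e)\,\amp N(\bar{\mathbf e};\mathbf z)$, and so
\[
  Z(N)\bigl(Z(M)(\mathbf x)\bigr)=\amp M(\mathbf x;\mathbf e)\,\amp N(\bar{\mathbf e};\mathbf f)\;\bar{\mathbf f}=Z(N\circ M)(\mathbf x).
\]

Since $\eps_C\iota^*=\eps_A$, the amplitudes of $D_{m,n}$ and $P_{m,n}$ are $\eps(x_1\cdots x_my_n\cdots y_1)$, computed in $A$ and in $C$, respectively. A union of strips and cylinders that joins $x_{\sigma(i)}$ to $y_i$ thus has amplitude $\prod_i\eps(x_{\sigma(i)}y_i)$. By~\eqref{eq:snake}, it is sent to $x_{\sigma(1)}\otimes\dots\otimes x_{\sigma(n)}$. Hence $Z$ preserves identities and the symmetry. For the generators, \eqref{eq:snake} gives
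\begin{align*}
  Z(\mu)(x_1,x_2)&=\eps(x_1x_2e)\,\bar e=x_1x_2, & Z(\eta)&=\eps(e)\,\bar e=1,\\
  Z(\Delta)(x)&=\eps(xe_2e_1)\,\bar e_1\otimes\bar e_2=xe_2\otimes\bar e_2=\Delta(x), & Z(\eps)(x)&=\eps(x),\\
  Z(\iota)(c)&=\eps_C(c\,\iota^*(e))\,\bar e=\eps_A(\iota(c)e)\,\bar e=\iota(c), &
  Z(\iota^*)(x)&=\eps_C(\iota^*(x)f)\,\bar f=\iota^*(x),
\end{align*}
where the first two lines apply to both $A$ and $C$.
\end{proof}

\section{Open-closed TQFTs}\label{sec:tqft}

\begin{defn}
The category of \emph{open-closed TQFTs} in a symmetric monoidal category $\cC$ is $\SM(\Cob,\cC)$, with the pointwise tensor product.
\end{defn}

The following two statements are Theorem~4.2 and Corollary~4.3 of~\cite{LP}.

\begin{thm}\label{thm:free}
The strict symmetric monoidal functor $R\colon\Th\to\Cob$ with $R(\bT)=\bO$ is an equivalence of symmetric monoidal categories.
\end{thm}

\begin{thm}\label{thm:main}
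For every symmetric monoidal category $\cC$, the functor
\[
  \SM(\Cob,\cC)\to\KFrob(\cC),\qquad F\mapsto F(\bO),
\]
is an equivalence of symmetric monoidal categories.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The functor is fully faithful by Proposition~\ref{prop:nf} and Lemma~\ref{lem:ff}. To see that it is essentially surjective, choose a symmetric monoidal equivalence $E$ from $\cC$ to a strict symmetric monoidal category, with quasi-inverse $E'$. This exists by Mac Lane's strictification theorem~\cite[XI.3]{ML}, the symmetry being transported along the equivalence. For $\bA$ in $\KFrob(\cC)$, Theorem~\ref{thm:functor} shows that $E'\circ Z_{E(\bA)}$ sends $\bO$ to $E'E(\bA)\cong\bA$.

The coherence maps of $F\otimes G$ use the same shuffle $\id\otimes\tau\otimes\id$ as the tensor product of two algebras. So $(F\otimes G)(\bO)=F(\bO)\otimes G(\bO)$. The units, constraints and symmetries on both sides are induced by those of $\cC$, and hence our functor is symmetric monoidal. Finally, a symmetric monoidal functor that is an equivalence of categories has a symmetric monoidal quasi-inverse, with monoidal unit and counit~\cite{Kelly}.
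\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
By Theorem~\ref{thm:main}, there is a symmetric monoidal functor $Z\colon\Cob\to\Th$ with $Z(\bO)\cong\bT$. Then $ZR(\bT)\cong\bT$ and $RZ(\bO)\cong\bO$. Since $\bT$ and $\bO$ generate their categories, Lemma~\ref{lem:ff} lifts these isomorphisms to monoidal natural isomorphisms $ZR\cong\id$ and $RZ\cong\id$.
\end{proof}

The faithfulness of $R$ gives back the statement about decompositions that we have avoided using.

\begin{cor}
Any two decompositions of an open-closed cobordism into generators are related by finitely many applications of the axioms of a knowledgeable Frobenius algebra and of a symmetric monoidal category. In particular, every decomposition of $M$ can be transformed in this way into the normal form $Z_\bO(M)$.
\end{cor}

\section{Boundary labels}\label{sec:labels}

Let $S$ be a set. In the category $\Cob(S)$, each interval has a type $ab$, where $a,b\in S$ label its initial and final point. Each component of the coloured boundary of a cobordism carries a label, which agrees with those of the adjacent endpoints and is preserved by diffeomorphisms.

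\begin{defn}
An \emph{$S$-coloured knowledgeable Frobenius algebra} is given by a commutative Frobenius algebra $C$, objects $A_{ab}$, and morphisms
\begin{gather*}
  \mu_{abc}\colon A_{ab}\otimes A_{bc}\to A_{ac},\qquad
  \Delta_{abc}\colon A_{ac}\to A_{ab}\otimes A_{bc},\\
  \eta_a\colon\mathbf 1\to A_{aa},\qquad \eps_a\colon A_{aa}\to\mathbf 1,\qquad
  \iota_a\colon C\to A_{aa},\qquad \iota_a^*\colon A_{aa}\to C,
\end{gather*}
with indices in $S$. The axioms of Definition~\ref{def:kfa}, including those of a symmetric Frobenius algebra, are imposed for every choice of labels for which they make sense. In particular, for $x$ of type $A_{ab}$ and $y$ of type $A_{ba}$,
\[
  \eps_a(xy)=\eps_b(yx),\qquad \iota_a(c)x=x\iota_b(c),\qquad \mu_{aba}\tau\Delta_{bab}=\iota_a\iota_b^*.
\]
Homomorphisms are families of morphisms that commute with all structure maps.
\end{defn}

\begin{thm}
Theorems~\ref{thm:free} and~\ref{thm:main} hold for $\Cob(S)$ and $S$-coloured knowledgeable Frobenius algebras.
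\end{thm}

\begin{proof}
We supply the labels in the preceding proof.

\emph{Algebra.} For $e$ of type $A_{ba}$, put $e\otimes\bar e:=\Delta_{bab}\eta_b$, so that $\bar e$ has type $A_{ab}$. Equations~\eqref{eq:delta} and~\eqref{eq:snake} follow as before, and so do $\eps_C\iota_a^*=\eps_a$ and~\eqref{eq:module} for each $a$. The identities of Lemma~\ref{lem:key} become
\begin{align*}
  \iota_a^*(xy)&=\iota_b^*(yx), && x\text{ of type }A_{ab},\ \ y\text{ of type }A_{ba},\\
  \iota_a^*(xe)\otimes\iota_a^*(\bar ey)&=f\otimes\bar f\,\iota_a^*(xy), && x\text{ of type }A_{ab},\ \ y\text{ of type }A_{ba},\\
  \iota_a^*(\bar exey)&=\iota_b^*(x)\,\iota_a^*(y), && x\text{ of type }A_{bb},\ \ y\text{ of type }A_{aa}.
\end{align*}
In the proof of the first, the middle steps read $\eps_a(\iota_a(c)xy)=\eps_a(x\iota_b(c)y)=\eps_b(\iota_b(c)yx)$. In the proof of the second, every $\iota$, $\iota^*$ and $\eps_A$ has the label $a$. In the proof of the third, the Cardy condition reads $\bar exe=\iota_a\iota_b^*(x)$.

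\emph{Topology.} We add the label of each window to the invariants. The labels of the other coloured components are determined by the source and target. In Proposition~\ref{prop:class}, we let $\varphi$ match windows with equal labels. No windows occur in the proof of Proposition~\ref{prop:rel}, which is therefore unchanged.

\emph{Amplitudes.} An interval of type $ab$ gets a variable of type $A_{ab}$ if it is incoming, and of type $A_{ba}$ if it is outgoing. The two indices are then the labels met just before and just after the leg. A stretch of boundary from a coloured point with label $a$ to one with label $b$ thus gives a product of type $A_{ab}$, which is $\eta_a$ if the stretch contains no legs. A circle read from a point with label $a$ gets the weight $\iota_a^*(z_1\cdots z_k)$. By the first identity, this is independent of the point. In particular, a window with label $a$ has the weight $\iota_a^*\eta_a$, which for $\bO$ reproduces that window, as Proposition~\ref{prop:nf} requires.

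When legs $s$ and $t$ of type $ab$ are glued, their variables have the types of $e$ and $\bar e$ above. In case~1 of Lemma~\ref{lem:glue}, $u$ runs from $a$ to $b$, and $v$ from $b$ to $a$. In case~2, $u$ runs from $b$ to $b$, and $v$ from $a$ to $a$. These are the types in the second and third identities, whose right-hand sides contain the correctly labelled new weights, also for empty words. So Lemma~\ref{lem:sew} holds. The proofs of Theorem~\ref{thm:functor}, Lemma~\ref{lem:ff} and the results of Section~\ref{sec:tqft} now apply as written, with the family $A_{ab}$ in place of $A$.
\end{proof}

\section{Conclusion}\label{sec:concl}

We have obtained the classification of open-closed TQFTs by checking that one formula respects the gluing of one pair of legs. The argument also separates the roles of the axioms. The knowledge condition makes the weight of a boundary circle independent of a starting point. The homomorphism property of $\iota$, through duality, allows two boundary circles to be joined. The Cardy condition is used only to split a boundary circle. These operations and the gluing of black circles account for everything that happens to the boundary under composition, which is why no further relations are needed in any genus.

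\begin{thebibliography}{99}

\bibitem{Abrams} L.~Abrams, Two-dimensional topological quantum field theories and Frobenius algebras, \emph{J. Knot Theory Ramifications} 5 (1996), 569--587.

\bibitem{AN} A.~Alexeevski and S.~Natanzon, Noncommutative two-dimensional topological field theories and Hurwitz numbers for real algebraic curves, \emph{Selecta Math. (N.S.)} 12 (2006), 307--377. arXiv:math/0202164.

\bibitem{BCR} N.~A.~Baas, R.~L.~Cohen and A.~Ram\'{\i}rez, The topology of the category of open and closed strings. arXiv:math/0411080.

\bibitem{CL} J.~L.~Cardy and D.~C.~Lewellen, Bulk and boundary operators in conformal field theory, \emph{Phys. Lett. B} 259 (1991), 274--278.

\bibitem{DJM} M.~Doubek, B.~Jur\v{c}o and K.~M\"unster, Modular operads and the quantum open-closed homotopy algebra. arXiv:1308.3223.

\bibitem{DM} M.~Doubek and M.~Markl, Open-closed modular operads, Cardy condition and string field theory. arXiv:1611.08759.

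\bibitem{Hirsch} M.~W.~Hirsch, \emph{Differential Topology}, Graduate Texts in Mathematics 33, Springer, 1976.

\bibitem{KP} R.~M.~Kaufmann and R.~C.~Penner, Closed/open string diagrammatics, \emph{Nucl. Phys. B} 748 (2006), 335--379.

\bibitem{Kelly} G.~M.~Kelly, Doctrinal adjunction, in \emph{Category Seminar}, Lecture Notes in Mathematics 420, Springer, 1974, 257--280.

\bibitem{Kock} J.~Kock, \emph{Frobenius Algebras and 2D Topological Quantum Field Theories}, London Mathematical Society Student Texts 59, Cambridge University Press, 2004.

\bibitem{LP} A.~D.~Lauda and H.~Pfeiffer, Open-closed strings: Two-dimensional extended TQFTs and Frobenius algebras, \emph{Topology Appl.} 155 (2008), 623--666. arXiv:math/0510664.

\bibitem{Laz} C.~I.~Lazaroiu, On the structure of open-closed topological field theory in two dimensions, \emph{Nucl. Phys. B} 603 (2001), 497--530. arXiv:hep-th/0010269.

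\bibitem{Lew} D.~C.~Lewellen, Sewing constraints for conformal field theories on surfaces with boundaries, \emph{Nucl. Phys. B} 372 (1992), 654--682.

\bibitem{ML} S.~Mac Lane, \emph{Categories for the Working Mathematician}, second edition, Springer, 1998.

\bibitem{MS} G.~W.~Moore and G.~Segal, D-branes and K-theory in 2D topological field theory. arXiv:hep-th/0609042.

\bibitem{Nat} S.~M.~Natanzon, Cyclic foam topological field theories. arXiv:0712.3557.

\bibitem{Zw} B.~Zwiebach, Oriented open-closed string theory revisited. arXiv:hep-th/9705241.

\end{thebibliography}

\end{document}
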